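\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Lbf}{\mathbf{L}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Vbf}{\mathbf{V}}
\newcommand{\Zbf}{\mathbf{Z}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\Ht}{\widehat{H}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cInd}{\text{\rm c-Ind}}
\newcommand{\RG}{\mathrm{R}\Gamma_c}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GU}{\mathrm{GU}}
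\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\sg}{\langle\sigma\rangle}

\title{Tate cohomology of simple modules under cyclic base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract.} This paper decides for which simple groups over finite fields Tate cohomology, taken with respect to a field automorphism of large prime order $\ell$, preserves the irreducibility of representations modulo $\ell$. We first compute the Tate cohomology of a cuspidal simple module of the unitary group in three variables. It has length five for every prime $\ell\geq 5$ dividing $q+1$. We then show that, among adjoint groups, irreducibility is preserved for all large $\ell$ exactly in split type $A$. We also obtain irreducible cuspidal representations of $p$-adic unitary groups whose Tate cohomology has length at least exponential in the rank.

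\tableofcontents

\section{Introduction}

Let $\Gbf$ be a connected reductive group over a finite field $\F_q$ of characteristic $p$, let $\ell\neq p$ be a prime and let $k=\overline{\F}_\ell$. The Frobenius induces an automorphism $\sigma$ of order $\ell$ of $G=\Gbf(\F_{q^\ell})$, with fixed points $G_0=\Gbf(\F_q)$. A $\sigma$-stable simple $kG$-module $M$ extends uniquely to $G\rtimes\sg$. Its Tate cohomology groups
$$\Ht^0(M)=\ker(\sigma-1)/\nu M,\qquad \Ht^1(M)=\ker(\nu)/(\sigma-1)M,\qquad \nu=1+\sigma+\dots+\sigma^{\ell-1},$$
are then $kG_0$-modules. Treumann and Venkatesh \cite{TV} conjectured that over a local field this construction realizes Langlands functoriality modulo $\ell$, and Feng \cite{Feng} proved this for Fargues--Scholze parameters when $\ell$ is not too small. These statements constrain the constituents of $\Ht^i(M)$, but they do not determine $\Ht^i(M)$. Its determination is one of the two basic questions listed by Cotner in \cite[Section 1.3]{Cotner}, and Dhar \cite{DharUnip} points out that even its irreducibility is poorly understood. We settle the following problem: for which groups is $\Ht^i(M)$ always simple, once $\ell$ is large compared with the rank?

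The earlier results on this problem are positive. If $\ell$ does not divide $|G|$, then Tate cohomology is the Glauberman correspondence, by a theorem of Alperin and Dade, see \cite[Section 1.4]{Cotner}. For general linear groups, irreducibility was proved under various hypotheses by Ronchetti \cite{Ronchetti} for cuspidal representations and by Dhar and Nadimpalli \cite{DNWhittaker} for generic ones. For unipotent cuspidal representations it was proved for $\mathrm{Sp}_4$ in \cite{DNJacquet}, and for general groups, under some hypotheses, in \cite{DharUnip}. Cotner \cite{Cotner} gives lower bounds in terms of Shintani descent. Reducible Tate cohomology appears for division algebras in \cite{DharDivision}, where it comes from representations whose reduction modulo $\ell$ is reducible. Our examples have a different origin. In the first one, both a cuspidal representation and its base change remain irreducible modulo $\ell$, and $\ell$ can be arbitrarily large.

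\subsection{The unitary group in three variables}

Let $\Gbf=\PGU_3$ and let $\ell\geq5$ divide $q+1$. The principal block of $kG$ has three simple modules. They are the trivial module, the reduction $E$ of the unipotent cuspidal representation, and a generic cuspidal module $D$. The last one is the reduction of the cuspidal Deligne--Lusztig representations attached to the regular characters of $\ell$-power order of the torus of order $(q^\ell+1)^2$. Let $E_0$ and $D_0$ be the analogous modules for $G_0$. The results above lead one to expect $\Ht^i(D)=D_0$.

\begin{thm}[Theorem \ref{thmUnitary}]
For $i=0,1$ we have $[\Ht^i(D)]=[D_0]+4[E_0]$ in the Grothendieck group of $kG_0$.
\end{thm}

The proof uses a generalized Whittaker model of the Steinberg module. A summand of this model is a cyclic module over the group algebra of a nonsplit torus, hence over $k[[z]]$, and $\sigma$ acts on $k[[z]]$ by $1+z\mapsto(1+z)^{-q}$. The model of $D$ is obtained by removing the head and the socle of this summand. Irreducibility of $\Ht^i(D)$ would require both lines to split off $\sigma$-equivariantly. The first nonlinear term of $\sigma(z)$ prevents this.

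\subsection{Simple groups}

By a \emph{type} we mean a connected Dynkin diagram with an automorphism. It determines a simple adjoint group over each finite field.

\begin{thm}[Theorem \ref{thmMain}]\leavevmode
\begin{enumerate}
\item If $\Gbf$ is $\GL_m$ or $\mathrm{PGL}_m$, then $\Ht^0(M)$ and $\Ht^1(M)$ are simple for every $\sigma$-stable simple $kG$-module $M$.
\item Fix a type other than split type $A$, and a prime $\ell\geq7$. Let $q$ be sufficiently large and prime to $6$, with $q+1$ divisible by $\ell$ but not by $\ell^2$. Let $\Gbf$ be the adjoint group of this type over $\F_q$. Then there is a $\sigma$-stable simple $kG$-module whose Tate cohomology groups have length at least two.
\end{enumerate}
\end{thm}

By Dirichlet's theorem, (2) applies to infinitely many $q$ for each $\ell\geq 7$. Part (1) is the easy direction. It is an argument with Whittaker models, in the spirit of \cite{Ronchetti} and \cite{DNWhittaker}, and we include it to complete the classification. For (2) we treat the types ${}^2A_2$, $B_2$ and $G_2$ directly. Every remaining type has a twisted Levi subgroup of type ${}^2A_2$, and we pass to $\Gbf$ by Smith theory on Deligne--Lusztig varieties. In types $B_2$ and $G_2$ we prove reducibility only, and we do not compute the composition factors.

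\subsection{Local fields}

Let $K$ be a nonarchimedean local field with residue field $\F_q$ and let $K'/K$ be the unramified extension of degree $\ell$.

\begin{thm}[Theorem \ref{thmLocal}]
Let $\ell\geq5$ divide $q+1$ and let $\mathcal G$ be the unramified adjoint unitary group in $m\geq3$ variables over $K$. If $m>3$, assume that $\ell^2\nmid q+1$ and that $q$ is large in terms of $m$ and $\ell$. Then $\mathcal G(K')$ has a Galois-stable irreducible cuspidal representation over $k$ whose Tate cohomology groups have length at least $5^{\lfloor m/3\rfloor}$. For $m=3$ the length is $5$.
\end{thm}

These lengths are always finite by \cite{DNFinite}. The theorem is compatible with the conjecture of Treumann and Venkatesh, which allows several constituents with the same parameter.

\subsection{Conventions and notation}

\subsubsection{Groups} We put $Q=q^\ell$ and we write $F$ for the Frobenius of $\Gbf$. If $\mathbf H$ is an $F$-stable subgroup, then $H=\mathbf H^{F^\ell}$ and $H_0=\mathbf H^F$. We fix an $F$-stable Borel subgroup $\mathbf B=\mathbf T\mathbf U$, with $\mathbf T$ also $F$-stable. A finite abelian group $C$ is written $C_\ell\times C_{\ell'}$. When $\ell$ is odd and divides $q+1$, we let $n_0$ and $n=\ell n_0$ be the $\ell$-parts of $q+1$ and $Q+1$.

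\subsubsection{Modules} Modules over finite groups are finite dimensional. If $\psi$ is a linear character of a $p$-subgroup, then $M_\psi$ is the $\psi$-eigenspace of $M$, and $\psi_0$ is the restriction of $\psi$ to the $\sigma$-fixed points. A module is \emph{unipotent} if it lies in the sum of the unipotent blocks. The results on decomposition numbers and character values that we quote are stated in Appendix \ref{appendix}.

\subsubsection{Jordan blocks} We write $J_a$ for the indecomposable $k\sg$-module of dimension $a$, where $1\leq a\leq\ell$. For a $k\sg$-module $X$ we put $\tau(X)=\dim\Ht^0(X)$. This is the number of Jordan blocks of size less than $\ell$. Note that $\nu=(\sigma-1)^{\ell-1}$.

\section{The Tate formalism}

The first two subsections consist of standard facts, compare \cite[Section 3]{TV}.

\subsection{Filtrations}

\begin{lem}\label{lemHexagon}
Let $M$ be a $k[G\rtimes\sg]$-module. Then $\Ht^0(M)$ and $\Ht^1(M)$ have the same class $[\Ht M]$ in the Grothendieck group of $kG_0$. For an exact sequence $0\to M'\to M\to M''\to0$, the class
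$$[\Ht M']+[\Ht M'']-[\Ht M]$$
is the sum of the classes of the images of the two connecting maps. In particular $\tau(M)\leq\tau(M')+\tau(M'')$, with equality if and only if both connecting maps vanish.
\end{lem}

\begin{proof}
The first claim follows from $[\ker(\sigma-1)]+[(\sigma-1)M]=[M]=[\ker\nu]+[\nu M]$. The second one follows from the six-term exact sequence of Tate cohomology.
\end{proof}

\begin{defi}
A finite filtration $(X_i)$ of a $k\sg$-module $X$ is \emph{additive} if $\tau(X)=\sum_i\tau(X_i/X_{i-1})$.
\end{defi}

Since $\tau$ is subadditive, a direct summand of a module with an additive filtration, in the filtered sense, again has an additive filtration.

\begin{lem}\label{lemAdditive}
Let $(X_i)$ be an additive filtration such that $X_i/X_{i-1}$ is a line. Then this line is spanned by the image of a $\sigma$-fixed vector of $X_i$, and it is not contained in $(\sigma-1)(X/X_{i-1})$.
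\end{lem}

\begin{proof}
Subadditivity forces $\tau(X_i)=\tau(X_{i-1})+1$ and $\tau(X/X_{i-1})=1+\tau(X/X_i)$. So the corresponding connecting maps vanish. Hence $\Ht^0(X_i)\to\Ht^0(X_i/X_{i-1})$ is surjective and $\Ht^1(X_i/X_{i-1})\to\Ht^1(X/X_{i-1})$ is injective.
\end{proof}

\subsection{Eigenspaces and tensor products}

For $1\leq a<\ell$, put
$$M\langle a\rangle=\frac{M^\sigma\cap(\sigma-1)^{a-1}M}{M^\sigma\cap(\sigma-1)^{a}M}.$$
These $kG_0$-modules are the graded pieces of a filtration of $\Ht^0(M)$.

\begin{lem}\label{lemBrauer}\leavevmode
\begin{enumerate}
\item If $\psi$ is a $\sigma$-stable linear character of a $\sigma$-stable $p$-subgroup, then $\Ht^i(M)_{\psi_0}=\Ht^i(M_\psi)$ and $M\langle a\rangle_{\psi_0}=M_\psi\langle a\rangle$.
\item If $M$ lies in the principal block of $kG$, then $\Ht^i(M)$ lies in the principal block of $kG_0$.
\end{enumerate}
\end{lem}

\begin{proof}
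The sum over a free $\sigma$-orbit in $G$ acts on $M$ by a map which factors through a free $k\sg$-module. So a $\sigma$-fixed element $\sum_g c_gg$ of $kG$ acts on $\Ht^i(M)$ as its Brauer image $\sum_{g\in G_0}c_gg$. The order of a $\sigma$-stable subgroup is congruent modulo $\ell$ to the order of its fixed points. Thus the Brauer image of the idempotent of $\psi$ is the idempotent of $\psi_0$, which gives (1). Part (2) follows from Brauer's third main theorem for $G\rtimes\sg$, which has the same principal block idempotent as $G$.
\end{proof}

For $a,a'<\ell$, the non-free Jordan blocks of $J_a\otimes J_{a'}$ have sizes
\begin{equation}\label{eqCG}
|a-a'|+1,\ |a-a'|+3,\ \dots,\ \min(a+a'-1,\,2\ell-a-a'-1).
\end{equation}
This list is never empty. The space $M\langle a\rangle$ is the multiplicity space of $J_a$ in the image of $M$ under the semisimplification of the category of $k\sg$-modules, which is a monoidal functor, see \cite{Ostrik}. For modules over two groups we therefore have
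\begin{equation}\label{eqKunneth}
[\Ht(M\boxtimes M')]=\sum_{a,a'<\ell}\tau(J_a\otimes J_{a'})\,[M\langle a\rangle\boxtimes M'\langle a'\rangle].
\end{equation}

\begin{lem}\label{lemHeisenberg}
Assume that $\ell$ is odd. Let $N$ be a $p$-group with an action of $\sg$, and let $Z$ be a $\sigma$-stable normal subgroup with $|N/Z|=Q^2$ and $|(N/Z)^\sigma|=q^2$. Let $\omega$ be a $\sigma$-stable simple $kN$-module of dimension $Q$ on which $Z$ acts by scalars. Then $\omega$ is the direct sum of $J_1^{\oplus q}$ and a free $k\sg$-module. In particular $\tau(\omega\otimes X)=q\,\tau(X)$ for all $X$.
\end{lem}

\begin{proof}
The lines $k\omega(u)$, for $u\in N/Z$, span $\End_k(\omega)=\omega\otimes\omega^*$. Their sum is direct by dimension, and $\sigma$ permutes them. So $\omega\otimes\omega^*$ is the sum of $J_1^{\oplus q^2}$ and a free module. By \eqref{eqCG}, $\omega$ has $q$ non-free blocks, all of the same size $a\in\{1,\ell-1\}$. Finally $aq\equiv Q\equiv q \pmod\ell$, so $a=1$.
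\end{proof}

\subsection{The Steinberg module}

In this subsection $\Gbf$ is simple and $\ell\geq5$, so that $G$ and $G_0$ have the same relative Weyl group. The Steinberg module $\St\subset k[G/B]$ has the basis $(ue)_{u\in U}$, where $e=\sum_w\mathrm{sgn}(w)\,wB$. We write $\St_0$ for the Steinberg module of $G_0$. If $P=LN$ is a standard parabolic subgroup, restriction of functions to the open $P$-orbit gives the usual $\sigma$-equivariant isomorphism
\begin{equation}\label{eqRestriction}
\St|_P\cong\Ind_L^P\St_L.
\end{equation}

\begin{lem}\label{lemSteinberg}
Assume that $\St$ and $\St_0$ have the same length, and that the composition factors of $\St$ are $\sigma$-stable. If their Tate cohomology groups all have length at most one, then every composition series of the $k[G\rtimes\sg]$-module $\St$ is additive.
\end{lem}

\begin{proof}
The basis $(ue)$ is permuted by $\sigma$, so $\Ht^0(\St)$ has the basis $(ue)_{u\in U_0}$. The map to $\Ht^0(k[G/B])=k[G_0/B_0]$ identifies it with $\St_0$. Let $M_i$ be the factors of a composition series. They are simple over $G$. The class $\sum_i[\Ht M_i]-[\St_0]$ is effective by Lemma \ref{lemHexagon}, and its total length is at most $0$. So it is zero.
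\end{proof}

\subsection{Strings}\label{subsectionStrings}

Let $\sigma$ act on $k[[z]]$ by a continuous $k$-algebra automorphism such that
$$\sigma(z)\equiv z+cz^{b+1}\pmod{z^{b+2}},\qquad b\geq1,\quad c\in k^\times.$$

\begin{defi}
A \emph{string} of length $m$ is a $k[[z]]$-module $V\cong k[[z]]/(z^m)$ with a semilinear action of $\sigma$ such that $\sigma^\ell=1$ on $V$.
\end{defi}

Choose a generator $v$ of a string $V$ and write $\sigma v=fv$. Then $f(0)=1$. For a unit $g\in k[[z]]$ we have $\sigma(g)\equiv g$ modulo $z^{b+1}$, and therefore
\begin{equation}\label{eqString}
\sigma(gz^jv)\equiv(f+jcz^b)\,gz^jv\pmod{z^{j+b+1}V}.
\end{equation}

\begin{lem}\label{lemString}
Let $V$ be a string of length $m$, where $m-b$ is a positive multiple of $\ell$. Consider an additive filtration of $V$ by submodules, one of whose graded pieces has dimension at least $m-\ell$. Then at most one of the other graded pieces is a line.
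\end{lem}

\begin{proof}
Write the large piece as $z^aV/z^{m-a'}V$, with $a+a'\leq\ell$. Suppose that $z^jV/z^{j+1}V$ is another graded piece.

Assume first that $j<a$. Then $j+b<m$. By Lemma \ref{lemAdditive}, $z^jV$ has a fixed generator. So \eqref{eqString} gives $f\equiv1-jcz^b$ modulo $z^{b+1}$.

Assume next that $j\geq m-a'$. Then $j\geq b$, and by Lemma \ref{lemAdditive} the line is not contained in $(\sigma-1)(V/z^{j+1}V)$. If $f-1$ had valuation $r<b$, then $(\sigma-1)z^{j-r}v$ would span this line. Hence $f\equiv1+c'z^b$ modulo $z^{b+1}$, for some $c'\in k$. Applying \eqref{eqString} to $z^{j-b}v$, we find $c'+(j-b)c=0$. So $f\equiv1-(j-m)cz^b$ modulo $z^{b+1}$.

Thus $f$ determines the class modulo $\ell$ of the integer $j$ in the first case, and of $j-m$ in the second. These integers lie in $\{-a',\dots,a-1\}$, whose elements are distinct modulo $\ell$.
\end{proof}

We will use two examples, in which $\ell$ is odd and divides $q+1$. Let $\sigma$ act on $k[[t-1]]$ by $t\mapsto t^{-q}$, and write $-q=1+cn_0$, with $c$ prime to $\ell$. Then $\sigma(t)=t(1+(t-1)^{n_0})^c$. This gives the following values of $b$.
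\begin{enumerate}
\item For $z=t-1$, we have $b=n_0-1$. Lemma \ref{lemString} applies to $m=n-1$.
\item For $z=t+t^{-1}-2=(t-1)^2/t$, the ring $k[[z]]$ is the ring of invariants of $t\mapsto t^{-1}$. We have $b=(n_0-1)/2$, with leading coefficient $2c$. Lemma \ref{lemString} applies to $m=(n-1)/2$.
\end{enumerate}

\section{Computation for the unitary group}

\subsection{Statement}

In this section $\Gbf=\PGU_3$, and $\ell\geq5$ divides $q+1$. By Appendix \ref{appDecomposition} we have
$$[\St]=[k]+2[E]+[D],\qquad[\St_0]=[k]+2[E_0]+[D_0].$$
The simple modules of the principal block have distinct dimensions. So they are self-dual and stable under all automorphisms of $G$.

\begin{thm}\label{thmUnitary}
We have $[\Ht D]=[D_0]+4[E_0]$.
\end{thm}

\subsection{The Heisenberg model}

We use the antidiagonal Hermitian form. Then $\sigma$ raises matrix entries to the power $q^{\ell+1}$. The torus $T$ consists of the matrices $\mathrm{diag}(a,1,a^{-Q})$ with $a\in\F_{Q^2}^\times$. The centre $Z$ of $U$ has order $Q$. The torus acts on $Z$ through $a^{Q+1}$ and on $U/Z\cong\F_{Q^2}$ through $a$. Let $C\subset T$ be the cyclic subgroup of order $Q+1$. It centralizes $Z$, and $\sigma$ acts on it by $t\mapsto t^{-q}$. We fix a generator $t$ of $C_\ell$ and put $z=t-1$.

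Let $\psi$ be a nontrivial $\sigma$-stable character of $Z$. There is a unique simple $kU$-module with central character $\psi$, and it has dimension $Q$. The group $Z$ acts nontrivially on $E$, the torus permutes the nontrivial characters of $Z$ transitively, and $\dim E=Q(Q-1)$. Hence $E^Z=0$, and $\omega=E_\psi$ is this simple $kU$-module. It comes with an action of $C\rtimes\sg$. For a $k[G\rtimes\sg]$-module $M$, put
$$W(M)=\Hom_U(\omega,M),\qquad V(M)=W(M)^{C_{\ell'}}.$$
Both functors are exact, and $M_\psi=\omega\otimes W(M)$. We have $W(k)=0$, and $W(E)$ is the trivial module. By \eqref{eqRestriction}, $W(\St)=\omega^*$. We write $V=V(\St)$.

\begin{lem}\label{lemModel}
The module $V$ is a string of length $n-1$, and $V(D)\cong zV/z^{n-2}V$.
\end{lem}

\begin{proof}
The unipotent cuspidal character takes the value $1-Q$ on $C\setminus\{1\}$. The $Q-1$ eigenspaces of $Z$ in $E$ are conjugate under $T$, so they are isomorphic as $C$-modules. Thus the Brauer character of $\omega$ is $-1$ on $C_{\ell'}\setminus\{1\}$, and $\dim V=n-1$.

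The group $C_\ell$ permutes the lines $k\omega(u)\subset\End_k(\omega)$, for $u\in U/Z$, and it does so freely apart from $u=1$. So $\omega\otimes\omega^*$ is the sum of $k$ and a free $kC_\ell$-module. If $X$ is not projective, then neither is $X\otimes X^*$. Hence $\omega^*$ has only one non-projective indecomposable summand over $C_\ell$. Its summand $V$ has dimension less than $n$, so it has no projective summand. It is therefore indecomposable, which means that it is a string.

Since $\ell$ divides $|G/B|$, the module $\St=\ker(k[G/B]\to k)$ contains the constants. The quotient $Y=\St/k$ is self-dual, with composition factors $E,E,D$. The functor $V(-)$ is exact and does not vanish on $E$ or $D$, and the submodules of $V(Y)=V$ form a chain. Hence the submodules of $Y$ form a chain. By self-duality, $D$ is the middle factor. As $V(E)$ is a line, the last claim follows.
\end{proof}

\begin{rque}
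The submodule structure of $k[G/B]$ is due to Hiss \cite{HissUnitary}.
\end{rque}

\begin{lem}\label{lemSymmetries}\leavevmode
\begin{enumerate}
\item The $k[C_\ell\rtimes\sg]$-module $V$ is self-dual.
\item There is a linear automorphism $\gamma$ of $V$ with $\gamma\sigma=\sigma\gamma$ and $\gamma t=t^{-1}\gamma$.
\item The string $V$ has no $\sigma$-fixed generator.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $h\in T_0$ acting on $Z$ by inversion. This is possible because the norm $\F_{q^2}^\times\to\F_q^\times$ is surjective. The extension of $E$ to $G\rtimes\sg$ is unique, so it is self-dual. Thus $\omega^*\cong E_{\psi^{-1}}$. The element $h$ commutes with $C\rtimes\sg$ and maps $E_{\psi^{-1}}$ to $E_\psi$. So $\omega^*\cong\omega$ as $C\rtimes\sg$-modules, which proves (1).

Raising matrix entries to the power $Q$ is an automorphism of $G$ which commutes with $\sigma$ and inverts both $C$ and $Z$. Compose it with conjugation by $h$. The result commutes with $\sigma$, inverts $C$ and is trivial on $Z$. It preserves the isomorphism class of the $k[G\rtimes\sg]$-module $E$. An intertwining operator preserves $\omega^{C_{\ell'}}\cong V$, and this proves (2).

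Suppose that $V$ has a fixed generator. Then $V\cong kC_\ell/(z^{n-1})$, equivariantly for $\sigma$. The dual of this module is the augmentation ideal $zkC_\ell$, which then has a fixed generator $gz$ by (1). But \eqref{eqString}, applied to the string $kC_\ell$ with $v=1$ and $f=1$, shows that $(\sigma-1)(gz)$ has valuation $n_0<n$. This contradiction proves (3).
\end{proof}

\subsection{Computation of the Tate cohomology}

\begin{lem}\label{lemPlusTwo}
We have $\tau(V(D))=\tau(V)+2$.
\end{lem}

\begin{proof}
Let $\lambda:V\to k$ be a linear form with kernel $zV$, and let $s$ span the socle $z^{n-2}V$. Both are fixed by $\sigma$. By Lemma \ref{lemSymmetries}(3), $\lambda$ vanishes on $V^\sigma$. The same statement for $V^*$ shows that every fixed linear form vanishes on $s$, that is, $s\in(\sigma-1)V$.

By Lemma \ref{lemHeisenberg}, the Jordan blocks of $\sigma$ on $V$ have size $1$ or $\ell$. Hence
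$$\ker\nu=V^\sigma+(\sigma-1)V\subset\ker\lambda,\qquad s\in V^\sigma\cap(\sigma-1)V=\nu V.$$
The first relation shows that $\lambda$ induces zero on $\Ht^0$ and $\Ht^1$. Both connecting maps of $0\to zV\to V\to k\to0$ therefore have rank one, and $\tau(zV)=\tau(V)+1$.

Write $s=\nu w$. We claim that $w\in zV$. The map $\gamma$ acts on $V/zV$ by a nonzero scalar $\alpha$. It conjugates $z$ to $-z$ modulo $z^2$, and $n-2$ is odd, so $\gamma s=-\alpha s$. Thus $\gamma w+\alpha w\in\ker\nu$. Applying $\lambda$, we get $2\alpha\lambda(w)=0$, as claimed.

It follows that $s\in\nu(zV)\subset(\sigma-1)(zV)$. So $ks\to zV$ induces zero on $\Ht^0$ and $\Ht^1$, and $\tau(zV/ks)=\tau(zV)+1$. We conclude by Lemma \ref{lemModel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmUnitary}]
By Lemma \ref{lemBrauer}(2), $[\Ht D]$ is a combination of $[k]$, $[E_0]$ and $[D_0]$. The module $\St$ is free of rank one over $kU$, and $E^Z=0$. So $D^U=0$, and every nontrivial linear character of $U$ occurs once in $D$. The same statements hold for $G_0$. By Lemma \ref{lemBrauer}(1), the multiplicity of $k$ in $[\Ht D]$ is $0$ and that of $D_0$ is $1$.

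Let $\mu$ be the multiplicity of $E_0$. The sum of the nontrivial $C_{\ell'}$-isotypic parts of $W(M)$ vanishes for $M=k$ and $M=E$. So it is the same $k\sg$-module for $M=D$ and $M=\St$. Lemmas \ref{lemHeisenberg} and \ref{lemPlusTwo} give $\tau(W(D))=\tau(\omega^*)+2=q+2$, and then
$$\dim\Ht^0(D)_{\psi_0}=\tau(\omega\otimes W(D))=q^2+2q.$$
On the other hand $\dim(E_0)_{\psi_0}=q$ and $\dim(\St_0)_{\psi_0}=q^2$, so $\dim(D_0)_{\psi_0}=q^2-2q$. Hence $q^2+2q=q^2-2q+\mu q$, and $\mu=4$.
\end{proof}

\section{The groups of type $B_2$ and $G_2$}

\subsection{Statement}

\begin{thm}\label{thmRankTwo}
Let $\ell$ divide $q+1$. Assume either that $\Gbf=\SO_5$, $p\geq3$ and $\ell\geq5$, or that $\Gbf=G_2$, $p\geq5$ and $\ell\geq7$. Then the composition factors of $\St$ are $\sigma$-stable, and one of them has Tate cohomology of length at least two.
\end{thm}

We use the notation of Appendix \ref{appDecomposition}. The unipotent characters listed there are $\sigma$-stable, since at most two unipotent characters have any given degree and $\ell$ is odd. Hence the composition factors of $\St$ are $\sigma$-stable. The modules $\St$ and $\St_0$ have the same length.

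Suppose that the theorem is false. By Lemma \ref{lemSteinberg}, $\St$ has an additive composition series. In each case we construct an exact functor $V(-)$ with the following properties.
\begin{enumerate}
\item It sends additive filtrations to additive filtrations.
\item $V(\St)$ is a string as in one of the two examples of Section \ref{subsectionStrings}.
\item $V(E)$ is a line, and $\dim V(\St)-\dim V(D)\leq\ell$.
\end{enumerate}
Since $E$ occurs twice in $\St$, this contradicts Lemma \ref{lemString}.

\subsection{The case of $\SO_5$}

Let $P=LN$ be the stabilizer of an isotropic line. Then $L=\GL_1(Q)\times\SO_3(Q)$, and $N$ is a quadratic space of dimension three. Choose $v\in N_0$ such that $v^\perp$ is anisotropic over $\F_q$. It remains anisotropic over $\F_Q$. Let $\psi$ be the composite of $\langle v,-\rangle:N\to\F_Q$ with a nontrivial $\sigma$-stable character of $\F_Q$. The group $C=\SO(v^\perp)\subset \SO_3(Q)$ is cyclic of order $Q+1$. It fixes $\psi$, and $\sigma$ acts on it by $t\mapsto t^{-q}$. Put
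$$V(M)=(M_\psi)^{C_{\ell'}}.$$
This is a functorial $\sigma$-stable direct summand of $M$, so (1) holds.

By \eqref{eqRestriction}, $\St_\psi=\St_L|_C$. The group $C$ acts simply transitively on the flag variety of $L$, so this is the augmentation ideal of $kC$. Hence $V(\St)$ is the augmentation ideal of $kC_\ell$, which is a string of length $n-1$. This proves (2).

By Appendix \ref{appValues}, $E_\psi$ is a line with trivial action of $C$. Now let $B'$ be a Borel subgroup with $B'\cap N\neq1$. This intersection is a subspace of $N$ which is stable under a Borel subgroup of $L$. So it contains an isotropic line, and $\psi$ is nontrivial on it. Thus only the $Q+1$ free $N$-orbits in $G/B$ contribute to $k[G/B]_\psi$. Since $\dim\St_\psi=Q$, we get $\dim(A_1)_\psi+\dim(A_2)_\psi\leq1$. Therefore $\dim V(\St)-\dim V(D)\leq3$, which proves (3).

\subsection{The case of $G_2$}

Let $P=LN$ be the standard parabolic subgroup whose Levi subgroup contains a long root subgroup $S=\SL_2(Q)$. The lower central series $N\supset N_2\supset N_3\supset1$ has quotients of orders $Q^2,Q,Q^2$. The group $N/N_3$ is a Heisenberg group, and $S$ acts trivially on its centre $N_2/N_3$. Let $\psi$ be a nontrivial $\sigma$-stable character of $N_2/N_3$, and let $\omega$ be the associated Weil representation of $S\ltimes N$. It is $\sigma$-stable, because $S$ is perfect. Put $W(M)=\Hom_N(\omega,M)$. This is a module over $S\rtimes\sg$, and $M_\psi=\omega\otimes W(M)$.

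The elements of $N_3\setminus\{1\}$ are conjugate to a long root element $u_l$, and those of $N_2\setminus N_3$ to a short root element $u_s$. So if $M$ has Brauer character $\varphi$, then
$$\dim W(M)=Q^{-4}\bigl(\varphi(1)+(Q^2-1)\varphi(u_l)-Q^2\varphi(u_s)\bigr).$$
With the table of Appendix \ref{appValues}, we find
\begin{equation}\label{eqDimensions}
W(k)=W(A_2)=0,\qquad\dim W(A_1)=Q,\qquad\dim W(E)=\dim W(E')=\tfrac{Q-1}{2}.
\end{equation}

Let $B_S=T_SU_S$ be the Borel subgroup of $S$. Its order is prime to $\ell$. Let $\beta$ be the block idempotent of $kS$ described in Appendix \ref{appSL2}, with its two simple modules $\eta_1,\eta_2$ of dimension $(Q-1)/2$. It is fixed by $\sigma$.

\begin{lem}\label{lemG2Model}
The module $W(E)$ is $\eta_1$ or $\eta_2$. The module $\beta W(\St)$ is uniserial of length $n-1$, and its composition factors alternate between $\eta_1$ and $\eta_2$.
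\end{lem}

\begin{proof}
By \eqref{eqRestriction}, $W(\St)=\omega^*\otimes\St_S$. The multiplicity of the trivial module in it is at most $\dim W(\St)^{B_S}=\dim(\omega^*)^{T_S}\leq2$. So $W(E)$ has a nontrivial composition factor, and the first claim follows from \eqref{eqDimensions}.

Number the $\eta_i$ so that $\omega^*|_S$ is the sum of $\eta_1$ and a module with the opposite central character. Then $\beta W(\St)$ is the kernel of the surjection $\beta(\eta_1\otimes k[S/B_S])\to\eta_1$. The source is projective, and
$$\dim\Hom_S(\eta_1\otimes k[S/B_S],\eta_i)=\dim\Hom_{B_S}(\eta_1,\eta_i)=\delta_{1i}.$$
So the source is the projective cover of $\eta_1$, and $\beta W(\St)$ is its radical.
\end{proof}

Choose a $\sigma$-stable character $\chi$ of $U_S$ which occurs in $W(E)$. This is possible because both square classes of $\F_Q^\times$ meet $\F_q^\times$. We define
$$V(M)=(\beta W(M))_\chi.$$
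It is a functorial summand of $W(M)$, and $\omega\otimes W(M)$ is a functorial summand of $M$. So (1) follows from Lemma \ref{lemHeisenberg}.

Let $\mathcal P$ be the projective cover of $W(E)$. Then $V(M)=\Hom_S(\mathcal P,W(M))$, and its dimension is the multiplicity of $W(E)$ in $W(M)$. In particular $V(E)$ is a line. By \eqref{eqDimensions},
$$\dim W(\St)-\dim W(D)=3Q-2<7(Q-1)/2.$$
So $\dim V(\St)-\dim V(D)\leq6$, and (3) holds.

By Lemma \ref{lemG2Model}, $V(\St)$ is a cyclic $\End_S(\mathcal P)$-module of dimension $(n-1)/2$. Let $C\subset S$ be the group of points of an $F$-stable anisotropic torus, and let $k[C_\ell]^{+}$ be the ring of invariants of inversion. It is generated by $t+t^{-1}-2$, where $t$ generates $C_\ell$. The next lemma therefore gives (2), and it ends the proof of Theorem \ref{thmRankTwo}.

\begin{lem}
There is a $\sigma$-equivariant algebra homomorphism from $k[C_\ell]^{+}$ to the centre of $kS\beta$, such that the induced map $k[C_\ell]^{+}\to\End_S(\mathcal P)$ is bijective.
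\end{lem}

\begin{proof}
Let $\Ocal$ be a complete discrete valuation ring of characteristic zero with residue field $k$, containing enough roots of unity. For $y\in C_\ell\setminus\{1\}$, let $K_y\in\Ocal S$ be the sum of the $Q(Q-1)$ conjugates of $y$. By Appendix \ref{appSL2}, the element $-Q^{-1}K_y$ acts by $\theta(y)+\theta(y^{-1})$ on the character $\xi_\theta$, and by $2$ on the lifts of $\eta_1$ and $\eta_2$. So the assignments $1\mapsto\beta$ and $y+y^{-1}\mapsto-Q^{-1}K_y\beta$ define an algebra homomorphism from $\Ocal[C_\ell]^{+}$ to the centre of $\Ocal S\beta$. It commutes with $\sigma$.

The lift $\widetilde{\mathcal P}$ of $\mathcal P$ contains each $\xi_\theta$ once, together with one character of degree $(Q-1)/2$. Thus $\Ocal[C_\ell]^{+}\subset\End_S(\widetilde{\mathcal P})$ are orders in the same product of fields. The factors are indexed by the characters $\theta$ of $C_\ell$ up to inversion. The second order is self-dual for the symmetrizing form of $\Ocal S$, whose coefficients are the character degrees divided by $|S|$. Up to a unit, this form is
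$$(x_\theta)\longmapsto\frac1n\Bigl(x_1+2\sum_{\theta\neq1}x_\theta\Bigr).$$
On $\Ocal[C_\ell]^{+}$ it gives the coefficient of the identity, and $\Ocal[C_\ell]^{+}$ is self-dual for it because $\ell$ is odd. Two nested self-dual lattices are equal. We conclude by reduction to $k$.
\end{proof}

\section{Deligne--Lusztig functors and the classification}

\subsection{Statements}

\begin{thm}\label{thmMain}\leavevmode
\begin{enumerate}
\item If $\Gbf$ is $\GL_m$ or $\mathrm{PGL}_m$, then $\Ht^0(M)$ and $\Ht^1(M)$ are simple for every $\sigma$-stable simple $kG$-module $M$.
\item Fix a type other than split type $A$, and a prime $\ell\geq7$. Let $q$ be sufficiently large and prime to $6$, with $\ell\mid q+1$ and $\ell^2\nmid q+1$. Let $\Gbf$ be the adjoint group of this type over $\F_q$. Then there is a $\sigma$-stable simple $kG$-module $M$ such that $\Ht^0(M)$ and $\Ht^1(M)$ have length at least two.
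\end{enumerate}
\end{thm}

\begin{thm}\label{thmLocal}
Let $K'/K$ be an unramified extension of local fields of prime degree $\ell\geq5$, where $K$ has residue field $\F_q$ and $\ell\mid q+1$. Let $\mathcal G$ be the unramified adjoint unitary group in $m\geq3$ variables over $K$. If $m>3$, assume that $\ell^2\nmid q+1$ and that $q$ is large in terms of $m$ and $\ell$. Then there is a $\sigma$-stable irreducible cuspidal $k$-representation $\Pi$ of $\mathcal G(K')$ such that $\Ht^0(\Pi)$ and $\Ht^1(\Pi)$ have length at least $5^{\lfloor m/3\rfloor}$, with equality if $m=3$.
\end{thm}

\subsection{Tate cohomology and Jordan decomposition}

Let $\Pbf=\Lbf\Vbf$ be a parabolic subgroup of $\Gbf$ whose Levi subgroup $\Lbf$ is $F$-stable. Consider the Deligne--Lusztig varieties
$$Y=\{g\Vbf\mid g^{-1}F(g)\in\Vbf F(\Vbf)\},\qquad X=\{g\Pbf\mid g^{-1}F(g)\in\Pbf F(\Pbf)\}.$$
The map $Y\to X$ is an $L_0$-torsor. Put $d=\dim Y$. Let $s$ be an $F$-fixed semisimple $\ell'$-element of the dual group $\Gbf^*$ whose centralizer is the dual Levi subgroup $\Lbf^*$. It defines a character $\hat s:L_0\to k^\times$. Twisting by $\hat s$ identifies unipotent $kL_0$-modules with modules in the series of $s$, whose idempotent we denote by $e_s$.

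We use the following theorem of Bonnaf\'e and Rouquier \cite{BR}. The complex $\RG(Y,k)e_s$ has cohomology only in degree $d$, and the bimodule $H^d_c(Y,k)e_s$ gives a Morita equivalence between the series of $s$ for $L_0$ and for $G_0$.

The next lemma combines restriction of scalars, which was used for Shintani descent of characters by Digne \cite{Digne}, with a fixed point argument of the kind used in \cite{BDR}.

\begin{lem}\label{lemTransfer}
There is a bijection $M\mapsto\mathcal R(M)$ from $\sigma$-stable simple unipotent $kL$-modules to $\sigma$-stable simple $kG$-modules in the series of $s$, with the following property. If $\Ht^0(M)$ is unipotent, then $\Ht^0(\mathcal R(M))$ and $\Ht^0(M)$ have the same length.
\end{lem}

\begin{proof}
Equip $\Gbf^\ell$ with the Frobenius $(g_1,\dots,g_\ell)\mapsto(Fg_\ell,Fg_1,\dots,Fg_{\ell-1})$. Its group of fixed points is $G$, and the cyclic shift $(g_1,\dots,g_\ell)\mapsto(g_2,\dots,g_\ell,g_1)$ induces $\sigma$. Let $\widetilde Y\to\widetilde X$ be the Deligne--Lusztig varieties attached to $\Pbf^\ell$. They have dimension $\ell d$. The shift acts on them, with fixed points $\widetilde Y^\sigma=Y$ and $\widetilde X^\sigma=X$.

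The element $(s,\dots,s)$ defines a $\sigma$-stable character $\tilde s$ of $L$, whose restriction to $L_0$ is $\hat s^{\ell}$. Let $\mathcal F$ be the local system on $\widetilde X$ attached to $M'=M\otimes\tilde s$. It is equivariant under $G\rtimes\sg$. By the theorem of Bonnaf\'e and Rouquier for $\Gbf^\ell$,
$$\RG(\widetilde X,\mathcal F)=\mathcal R(M)[-\ell d]$$
for a simple $kG$-module $\mathcal R(M)$. The Morita equivalence commutes with twisting by $\sigma$, so $\mathcal R$ is a bijection as stated.

The group $\sg$ acts freely on $\widetilde X\setminus X$. So $\RG(\widetilde X\setminus X,\mathcal F)$ is a perfect complex of $k\sg$-modules, by the argument of \cite[Proposition 3.5]{DL}, and its Tate hypercohomology vanishes. Hence $\RG(\widetilde X,\mathcal F)$ has the same Tate hypercohomology as
$$\RG(X,\mathcal F)=\RG(Y,k)\otimes^{\mathrm L}_{kL_0}M',$$
on which $\sigma$ acts only through $M'$.

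Represent $\RG(Y,k)$ by a bounded complex $\mathcal C$ of bimodules which are projective over $kL_0$. Let $\mathcal T$ be the periodic complex with terms $M'$ and differentials $\sigma-1$ and $\nu$. The hypercohomology above is the cohomology of $\mathcal C\otimes_{kL_0}\mathcal T$. By hypothesis, the modules $H^i(\mathcal T)=\Ht^i(M)\otimes\hat s^\ell$ lie in the series of $s^\ell$. So we may replace $\mathcal C$ by $\mathcal Ce_{s^\ell}$. The elements $s$ and $s^\ell$ have the same centralizer. The theorem of Bonnaf\'e and Rouquier for $\Gbf$ now gives
$$\Ht^{i-\ell d}(\mathcal R(M))\cong H^d_c(Y,k)e_{s^\ell}\otimes_{kL_0}\bigl(\Ht^{i-d}(M)\otimes\hat s^\ell\bigr).$$
A Morita equivalence preserves lengths, and the parity of the index does not matter by Lemma \ref{lemHexagon}.
\end{proof}

\begin{lem}\label{lemRegular}
Fix a type and an odd prime $\ell$. Let $\Gbf$ be the adjoint group of this type, and assume that $\ell\mid q+1$ and $\ell^2\nmid q+1$. If $q$ is large enough, then an element $s$ as above exists for every $F$-stable Levi subgroup $\Lbf$.
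\end{lem}

\begin{proof}
If $\Lbf=\Gbf$, take $s=1$. Otherwise let $\Zbf$ be the connected centre of $\Lbf^*$, and let $r\geq1$ be its dimension. The order of $\Zbf^F$ is at least $(q-1)^r$. It divides $(q^e-1)^r$ for an integer $e$ which depends only on the type. Since $\ell^2\nmid q+1$, the $\ell$-part of this order is bounded independently of $q$.

An element of $\Zbf^F$ which is killed by a root outside $\Lbf^*$ lies in the common kernel of the $F$-orbit of this root. This is a proper $F$-stable subgroup of $\Zbf$ with a bounded number of components. So there are $O(q^{r-1})$ such elements. For large $q$, some $\ell'$-element $s\in\Zbf^F$ is therefore killed by no root outside $\Lbf^*$. Its centralizer is connected because $\Gbf^*$ is simply connected, so it equals $\Lbf^*$.
\end{proof}

\subsection{Groups which are not of split type $A$}

\begin{proof}[Proof of Theorem \ref{thmMain}(2)]
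The types $B_2$ and $G_2$ are covered by Theorem \ref{thmRankTwo}. We claim that every other type under consideration has an $F$-stable Levi subgroup $\Lbf$ with adjoint quotient $\PGU_3$. It suffices to find a parabolic root subsystem of type $A_2$ and a Weyl group element $w$ such that $wF$ acts on this subsystem by $-q$.

In type ${}^3D_4$, take the roots fixed by triality and $w=-1$. Each of the remaining diagrams has an $F$-stable subdiagram of type ${}^2A_2$, ${}^2A_3$, $B_3$, $C_3$ or split $D_4$. Take for $w$ the longest element of this subdiagram. Then $wF$ acts by $-q$ on all of its roots, and it contains a subdiagram $A_2$. This proves the claim.

The centre of $\Lbf$ is connected, so $L\to\PGU_3(Q)$ and $L_0\to\PGU_3(q)$ are surjective. The inflation of $D$ to $L$ is a $\sigma$-stable simple unipotent module. By Theorem \ref{thmUnitary}, its Tate cohomology is unipotent of length five. Lemmas \ref{lemRegular} and \ref{lemTransfer} give a $\sigma$-stable simple $kG$-module whose Tate cohomology has length five.
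\end{proof}

\subsection{General linear groups}

\begin{proof}[Proof of Theorem \ref{thmMain}(1)]
The case of $\mathrm{PGL}_m$ follows from that of $\GL_m$ by inflation. So let $\Gbf=\GL_m$. We use Appendix \ref{appGL}, and we choose the characters $\chi_\mu$ to be $\sigma$-stable.

We start with the simple unipotent modules $D_\lambda$. They are $\sigma$-stable, since they are determined by the dimensions of their eigenspaces. The space $k[G/B]_{\chi_\mu}$ is a direct sum of $\sigma$-stable lines indexed by certain Bruhat cells. So $\sigma$ acts trivially on it, and hence on $(D_\lambda)_{\chi_\mu}$. By Lemma \ref{lemBrauer}(1), for $a>1$ all the eigenspaces of $D_\lambda\langle a\rangle$ vanish, and so $D_\lambda\langle a\rangle=0$. The same lemma gives
\begin{equation}\label{eqWhittaker}
\dim\Ht^0(D_\lambda)_{(\chi_\mu)_0}=\dim(D_\lambda)_{\chi_\mu}.
\end{equation}
Let $M_i$ be the composition factors of $k[G/B]$. The class $\sum_i[\Ht M_i]-[k[G_0/B_0]]$ is effective, and all of its eigenspaces vanish by \eqref{eqWhittaker}. So it is zero, and $\Ht^0(D_\lambda)$ is unipotent. Now $Q=q$ in $k$. Hence \eqref{eqWhittaker} shows that $\Ht^0(D_\lambda)$ is the simple unipotent $kG_0$-module with label $\lambda$.

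A general $\sigma$-stable simple module lies in the series of a $\sigma$-stable class of semisimple $\ell'$-elements. The characteristic polynomial of this class has coefficients in $\F_q$, so the class contains an element $s\in\GL_m(q)$. Let $\Lbf$ be the centralizer of $s$. By Lemma \ref{lemTransfer}, it suffices to show that a $\sigma$-stable simple unipotent module of
$$L=\prod_i\GL_{m_i}(\F_{q^{d_i}}\otimes_{\F_q}\F_Q)$$
has simple unipotent Tate cohomology.

If $\ell\nmid d_i$, the $i$-th factor is of the kind just treated. If $\ell\mid d_i$, it is $\GL_{m_i}(q^{d_i})^\ell$ with the cyclic shift. A stable simple module of this factor has the form $A^{\boxtimes\ell}$. This is a permutation module for $\sg$, and its Tate cohomology is the Frobenius twist of $A$, which is simple and unipotent. In both cases the non-free Jordan blocks have size one. We conclude by \eqref{eqKunneth}.
\end{proof}

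\subsection{Unitary groups over local fields}

\begin{proof}[Proof of Theorem \ref{thmLocal}]
Let $\Gbf=\PGU_m$ and $r=\lfloor m/3\rfloor$. Let $\Lbf$ be the image of $\GU_3^{\,r}\times\GU_1^{\,m-3r}$. Inflate $D^{\boxtimes r}$ to $L$. By Theorem \ref{thmUnitary} and \eqref{eqKunneth}, its Tate cohomology is unipotent, of length at least $5^r$. Put $M=D$ if $m=3$. If $m>3$, put $M=\mathcal R(D^{\boxtimes r})$, using Lemmas \ref{lemRegular} and \ref{lemTransfer}. Then $\Ht^i(M)$ has length at least $5^r$, with equality if $m=3$.

By Appendix \ref{appDecomposition} and the transitivity of Lusztig induction, the Brauer character of $M$ is, up to sign, a Deligne--Lusztig character of the image of $\GU_1^{\,m}$. This torus is anisotropic, so $M$ is cuspidal. By Lemma \ref{lemBrauer}(1), the composition factors of $\Ht^i(M)$ are cuspidal too.

Let $\mathcal K\subset\mathcal G(K')$ be a hyperspecial subgroup defined over $K$, and let $\mathcal K_0=\mathcal K^\sigma$. As $\mathcal G$ is adjoint, each of these groups is the full stabilizer of its vertex in the building. Compact induction from such a subgroup is exact. It sends the inflation of a cuspidal simple module to an irreducible cuspidal representation, by the classification in level zero \cite{HV}. So $\Pi=\cInd_{\mathcal K}^{\mathcal G(K')}M$ is irreducible, cuspidal and $\sigma$-stable.

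The space $\Pi$ is a direct sum indexed by $\mathcal G(K')/\mathcal K$. By Lang's theorem, the $\sigma$-fixed cosets are those of $\mathcal G(K)/\mathcal K_0$. The other cosets are permuted freely. As in \cite[Section 3.3]{TV}, this gives
$$\Ht^i(\Pi)=\cInd_{\mathcal K_0}^{\mathcal G(K)}\Ht^i(M).$$
This representation has the same length as $\Ht^i(M)$.
\end{proof}

\appendix

\section{Recollections on modular representations of finite reductive groups}\label{appendix}

The statements below are made over $\F_q$, and we apply them over both $\F_q$ and $\F_Q$. Except in Section \ref{appGL}, the prime $\ell\geq5$ divides $q+1$.

\subsection{Decomposition numbers}\label{appDecomposition}

The references for (1) and (2) concern simply connected groups. For $\ell\geq5$, these unipotent decomposition matrices do not depend on the isogeny type.
\begin{enumerate}
\item The principal block of $\PGU_3(q)$ has three simple modules $k,E,D$. The module $E$ is the reduction of the unipotent cuspidal character, of degree $q(q-1)$, and $[\St]=[k]+2[E]+[D]$. See \cite{Geck} and \cite{OWUnitary}. Equivalently, $[D]$ is the reduction of $-R_{\Sbf}^{\Gbf}(1)$, where $|\Sbf^F|=(q+1)^2$.
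\item For $\SO_5(q)$ with $p\geq3$, the unipotent cuspidal character $\theta_{10}$ has a simple reduction $E$. The two unipotent characters of degree $q(q^2+1)/2$ lie in the principal series. They reduce to $[k]+[A_1]$ and $[k]+[A_2]$, with $A_i$ simple. We have
$$[\St]=[k]+[A_1]+[A_2]+2[E]+[D],$$
with $D$ simple. See \cite{White} and \cite{OWSymplectic}.
\item For $G_2(q)$ with $p\geq5$ and $\ell\geq7$, the unipotent cuspidal characters $G_2[-1]$ and $G_2[1]$ have simple reductions $E$ and $E'$. The two unipotent characters $\rho_1,\rho_2$ of degree $q(q^4+q^2+1)/3$ reduce to $[k]+[A_1]$ and $[k]+[A_2]$, with $A_i$ simple. We have
$$[\St]=[k]+[A_1]+[A_2]+2[E]+2[E']+[D],$$
with $D$ simple. See \cite{HissG2} and \cite{Dudas}.
\end{enumerate}

\subsection{Character values}\label{appValues}

For $\PGU_3(q)$, the unipotent cuspidal character takes the value $1-q$ on $\mathrm{diag}(a,1,a)$, where $a^{q+1}=1$ and $a\neq1$.

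For $\SO_5(q)$, keep the notation of Section 4.2. By the table of \cite{Srinivasan}, the restriction of $\theta_{10}$ to $N$ is the sum of the characters attached to the $q(q-1)^2/2$ vectors with anisotropic orthogonal complement. So its $\psi$-eigenspace is a line. The group $C$ acts trivially on this line, for the following reason. The elements $t\in C$ with $t^2\neq1$ all have the same centralizer, which is a Levi subgroup. The Lusztig restriction of $\theta_{10}$ to this subgroup is unipotent, so it is invariant under translation by the centre. By the character formula, $\theta_{10}(ty)$ is then independent of $t$, for $y\in N^C$. Hence so is the trace of $t$ on the $\psi$-eigenspace. As $|C|>4$, this character of $C$ is trivial.

For $G_2(q)$ with $p\geq5$, the values at $1$ and at the long and short root elements are the following \cite{ChangRee}.
$$
\renewcommand{\arraystretch}{1.3}
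\begin{array}{c|ccc}
&1&u_l&u_s\\ \hline
\rho_1&\frac13q(q^4+q^2+1)&\frac13q(2q^2+1)&0\\
\rho_2&\frac13q(q^4+q^2+1)&-\frac13q(q^2-1)&q\\
G_2[1]&\frac16q(q-1)^2(q^2-q+1)&\frac16q(q-1)(2q-1)&-\frac12q(q-1)\\
G_2[-1]&\frac12q(q-1)(q^3-1)&-\frac12q(q-1)&-\frac12q(q-1)
\end{array}
$$

\subsection{A block of $\SL_2$}\label{appSL2}

We refer to \cite{Bonnafe}. Let $q$ be odd and let $C\subset\SL_2(q)$ be a nonsplit torus. The nontrivial simple $k\SL_2(q)$-modules have dimension at least $(q-1)/2$. Equality holds for exactly two modules $\eta_1,\eta_2$, and these are the simple modules of one block. On the unipotent radical of a Borel subgroup, $\eta_1$ and $\eta_2$ restrict to the sums of the two orbits of the split torus on the nontrivial characters.

The ordinary characters of this block are the lifts of $\eta_1$ and $\eta_2$, and characters $\xi_\theta$ of degree $q-1$ which reduce to $[\eta_1]+[\eta_2]$. Here $\theta$ runs through the nontrivial characters of $C_\ell$ up to inversion. At $y\in C_\ell\setminus\{1\}$, the former take the value $-1$, and $\xi_\theta(y)=-\theta(y)-\theta(y^{-1})$. The Brauer tree is a line with two edges and the exceptional vertex in the middle. So the projective cover of $\eta_i$ is uniserial of length $|C_\ell|$, with alternating composition factors.

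\subsection{General linear groups}\label{appGL}

Here $\ell\neq p$ is arbitrary. We refer to \cite{James}, \cite{DipperJames} and \cite{BDK}. For a composition $\mu$ of $m$, let $\chi_\mu$ be a linear character of the upper unitriangular subgroup of $\GL_m(q)$ which is nontrivial exactly on the simple root groups of the Levi subgroup of type $\mu$.
\begin{enumerate}
\item Every nonzero $k\GL_m(q)$-module has a nonzero $\chi_\mu$-eigenspace for some $\mu$.
\item The simple unipotent modules $D_\lambda$ are labelled by the partitions of $m$. They are the composition factors of the permutation module on complete flags. The class of a unipotent module is determined by the dimensions of its $\chi_\mu$-eigenspaces.
\item The dimension of $(D_\lambda)_{\chi_\mu}$ is a weight multiplicity of a simple module over the $q$-Schur algebra. It depends only on $\lambda$, $\mu$ and the image of $q$ in $k$.
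\end{enumerate}

\end{document}
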